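\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ob}{\overline{\Omega}}

\title{Convergence and Near-Optimality of Rational Approximation with Preassigned Poles in General Planar Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lightning and AAA-least squares solvers represent solutions of planar boundary value problems by rational functions with preassigned poles. Their convergence theory has been confined to model corner singularities and analytic boundaries. We show that on every chord-arc domain, hence on every Lipschitz Jordan domain, the influence of the geometry is controlled by one quantity: the error of rational approximation to $\bar z$ on the boundary.

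Suppose that $\bar z$ and the boundary data are approximated to accuracy $\eps$ with degree $n$. We prove that the exterior poles of these approximants, together with $\infty$ and with multiplicities $\mathcal O(\log(1/\eps))$, resolve a $C^\gamma$ solution of the Laplace problem with error $\mathcal O(n\eps^\gamma\log^4(1/\eps))$. Our main theorem is that $9n+4$ poles already give error $\mathcal O(n\eps^c)$, where $c>0$ does not depend on the domain. Analogous bounds hold for conformal maps, Stokes flow and elasticity. Conversely, no sequence of linear spaces resolves the double layer operator at a better rate, apart from absolute constants in the dimension and the exponent. The main tool is the push-forward of quadratic differentials by the square of an approximate Schwarz reflection.
\end{abstract}

\section{Introduction}\label{sec:1}

Rational functions have become an effective tool for partial differential equations in the plane. Poles are fixed outside a domain $\Omega$, and the remaining linear coefficients are fitted to the data on the boundary $\Gamma$. The practical questions are where to put the poles and how many are needed.

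Gopal and Trefethen \cite{GT} clustered the poles exponentially at corners and proved root-exponential convergence on convex polygons. Herremans, Huybrechs and Trefethen \cite{HHT} conjectured that tapered clustering approximates $z^\alpha$ on a sector of angle $\beta\pi$ with error $\mathcal O(e^{-\pi\sqrt{2(2-\beta)\alpha N}})$. This was proved by Xiang, Xiang, Yang and Zhong \cite{XXYZ}. They also treated corner domains, assuming a generalized convexity condition and singular parts of the form $g(z)z^\alpha$ or $g(z)z^\alpha\log z$. For analytic boundaries, Trefethen \cite{T24} obtained geometric rates by reflecting the solution with the Schwarz function, the analytic continuation of $\bar z|_\Gamma$. These arguments all start from explicit knowledge of an analytic continuation.

The AAA-least squares (AAALS) method of Costa and Trefethen \cite{CT} requires no such knowledge. In its present form \cite{XWT,HP}, one computes a rational function $s$ with $s(z)\approx\bar z$ on $\Gamma$ and keeps the poles of $s$ outside $\Omega$. The underlying principle is proved in \cite[Section 6]{CT} for the disk and the half-plane. Trefethen \cite[Section 8]{T26} reports that doubling the poles often restores lost accuracy, and notes that the method still has no systematic theory. Three questions arise.

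\medskip
{\bf Question 1.1.} Do the exterior poles of $s$ resolve the solution on a general domain?

{\bf Question 1.2.} Is a number of poles proportional to $\deg s$ always sufficient?

{\bf Question 1.3.} Could some other basis converge at an essentially better rate?
\medskip

We address these questions on every bounded domain $\Omega$ whose boundary $\Gamma$ is a \emph{chord-arc} Jordan curve. This means that the length of the shorter arc between any two points of $\Gamma$ is at most a fixed multiple of their distance. No smoothness or convexity is required.

Let $G=\widehat{\mathbb C}\setminus\Ob$. For $0<\gamma<1$, let $\|\cdot\|_\gamma$ be the H\"older norm on $\Gamma$ or $\Ob$, and let $A^\gamma$ be the space of functions in $C^\gamma(\Ob)$ that are analytic in $\Omega$. The Laplace problem with real data $h$ asks for an analytic function $f$ with
\begin{equation}\label{eq:lap}
\Re f=h\quad\text{on }\Gamma .
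\end{equation}
If $h\in C^\gamma(\Gamma)$ and $\gamma<1/2$, then $f\in A^\gamma$ automatically (see Subsection \ref{sec:21}).

For a finite multiset $Q\subset G$, let $\cR(Q)$ be the space of rational functions whose poles, counted with multiplicity, belong to $Q$. Copies of $\infty$ in $Q$ correspond to a polynomial term. In a sum of multisets the multiplicities are added. We write $Q_r$ for the multiset of poles of $r$ in $G$, and $E_n(\varphi;S)$ for the error of best uniform approximation to $\varphi$ on $S$ by rational functions of degree at most $n$. Set
\[
\rho_n=E_n(\bar z;\Gamma).
\]
Our basic hypothesis is that $s$ and $r$ are rational functions satisfying
\begin{equation}\label{eq:hyp}
\deg s,\ \deg r\le n,\qquad \|\bar z-s\|_{C(\Gamma)}\le\eps,\qquad \|h-r\|_{C(\Gamma)}\le\eps,
\end{equation}
where $n\ge1$ and $0<\eps<1/2$. Their poles may lie on both sides of $\Gamma$. Throughout, $C$ may depend on $\Gamma$, $\gamma$ and the solution, but never on $n,\eps,s,r$. The exponents $c>0$ depend \emph{only on $\gamma$}.

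\begin{theorem}\label{thm:1}
There is a constant $C_\Gamma$, depending only on $\Gamma$, with the following property. Let $f\in A^\gamma$ satisfy \eqref{eq:lap}, assume \eqref{eq:hyp}, and put $m=\lceil C_\Gamma\log(1/\eps)\rceil$. Then some $R\in\cR\big(m(Q_s+\{\infty\})+Q_r\big)$ satisfies
\[
\|f-R\|_{C(\Ob)}\le Cn\,\eps^\gamma\log^4(1/\eps).
\]
\end{theorem}

Thus the AAALS pole locations always suffice. The error is essentially the modulus of continuity of $f$ at the scale $\eps$ to which the boundary has been resolved. The multiplicity cannot be kept bounded, even on an ellipse (Remark \ref{rem:ellipse}). It is costly, however, since it turns a root-exponential rate into $e^{-bN^{1/3}}$. Our main result avoids this loss by using different poles.

\begin{theorem}\label{thm:2}
Let $s$ be as in \eqref{eq:hyp}. There is a set $Q^*\subset G$ of at most $8n+4$ points, depending only on $\Gamma$, $s$ and $\eps$, with the following property. Whenever $f\in A^\gamma$, $h$ and $r$ satisfy \eqref{eq:lap} and \eqref{eq:hyp}, some $R\in\cR(Q^*+Q_r)$ satisfies $\|f-R\|_{C(\Ob)}\le Cn\eps^c$. In particular,
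\begin{equation}\label{eq:main}
E_{9n+4}(f;\Ob)\le Cn\big(\rho_n+E_n(h;\Gamma)\big)^c,\qquad n\ge1 .
\end{equation}
A conformal map $\Phi$ of $\Omega$ onto the unit disk satisfies $E_{9n+4}(\Phi;\Ob)\le Cn\rho_n^c$ with an absolute exponent $c$.
\end{theorem}

The set $Q^*$ is selected by pivoted Gram--Schmidt orthogonalization of Cauchy kernels, from an explicit set of exterior points $w$ for which $\overline{s(w)}$ is close to $\Gamma$.

The result extends to problems with a Goursat representation
\begin{equation}\label{eq:gour}
V=\kappa f_1-z\overline{f_1'}-\overline{f_2},\qquad f_1,f_2\text{ analytic in }\Omega,\quad\kappa\in\mathbb R\setminus\{0\}.
\end{equation}
These include Stokes velocities ($\kappa=1$), gradients of biharmonic functions ($\kappa=-1$) and elastic displacements ($\kappa>1$). Rapid convergence for Stokes flow was observed numerically in \cite{BT,XWT}.

\begin{theorem}\label{thm:3}
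Let $V\in C^\gamma(\Ob)$ have the form \eqref{eq:gour}, and put $h=V|_\Gamma$. Assume \eqref{eq:hyp}, and assume that $\|\bar h-\tilde r\|_{C(\Gamma)}\le\eps$ for a rational function $\tilde r$ of degree at most $n$. Then there are rational functions $R_1,R_2$ of degree at most $20n+10$, with poles in $G$, such that
\[
\big\|V-\big(\kappa R_1-z\overline{R_1'}-\overline{R_2}\big)\big\|_{C(\Ob)}\le Cn\eps^c .
\]
\end{theorem}

To make Question 1.3 precise, let
\[
P\varphi(z)=\frac1{2\pi i}\int_\Gamma\frac{\varphi(\zeta)}{\zeta-z}\dd\zeta\quad(z\in\Omega),\qquad
K\varphi=P\varphi+\overline{P\bar\varphi}-\varphi\quad\text{on }\Gamma .
\]
Then $K$ is the double layer operator. The classical integral equation for \eqref{eq:lap} is $\varphi=h-K\varphi$, so the unknown part of the density lies in the range of $K$. The best accuracy with which any $n$ basis functions can represent this range is the Kolmogorov width
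\[
\Delta_n=\inf_{\dim L\le n}\ \sup_{\|\varphi\|_{1/2}\le1}\dist_{C(\Gamma)}(K\varphi,L).
\]

\begin{theorem}\label{thm:4}
There is an absolute constant $c>0$ such that, for all $n\ge1$,
\[
\Delta_{16n+9}\le Cn\,\rho_n^{\,c},\qquad \rho_{4n+2}\le Cn\,\Delta_n^{\,c}.
\]
The first bound is achieved by a space of rational functions with preassigned poles.
\end{theorem}

\begin{corollary}\label{cor:1}
Let $0<\theta\le1$. Then $\rho_n=\mathcal O(e^{-bn^\theta})$ for some $b>0$ if and only if $\Delta_n=\mathcal O(e^{-b'n^\theta})$ for some $b'>0$. In that case the solution of \eqref{eq:lap} with data polynomial in $\Re z,\Im z$ satisfies $E_n(f;\Ob)=\mathcal O(e^{-c'bn^\theta})$, where $c'>0$ depends only on the degree of the polynomial.
\end{corollary}

In particular, if any basis resolves $K$ root-exponentially, then rational functions do. The case $\theta=1$ is informative even for analytic curves, because $c'$ is unaffected by inlets, necks or elongation. Our exponents are small, and we do not recover sharp constants such as those of \cite{XXYZ}.

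Section \ref{sec:2} reduces approximation with given poles to an estimate for contour integrals. Section \ref{sec:3} studies the approximate reflection $z\mapsto\overline{s(z)}$ and constructs $Q^*$. The four theorems are proved in Section \ref{sec:4} and applied to corner domains in Section \ref{sec:5}. Section \ref{sec:6} states what remains open.

\section{Preliminaries}\label{sec:2}

\subsection{Chord-arc curves and Cauchy transforms}\label{sec:21}

Fix $z_0\in\Omega$. Write $d(z)=\dist(z,\Gamma)$, let $D(z,t)$ be the open disk with center $z$ and radius $t$, and let $\mathrm dA$ be area measure. For $p\in G$, let $b_p$ map $G$ conformally onto the unit disk $\mathbb D$ with $b_p(p)=0$. We use the following standard facts.

\begin{itemize}
\item[(F1)] The length of $\Gamma\cap D(z,t)$ is at most $Ct$. Hence $\{a\in D(z,t):d(a)\le\delta\}$ has area at most $Ct\delta$, and
\[
\int_\Gamma\frac{|\mathrm d\zeta|}{|\zeta-z|}\le C\log\Big(2+\frac1{d(z)}\Big),\qquad
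\iint_{D(z,t)}d^{\gamma-1}\dd A\le Ct^{1+\gamma}.
\]
\item[(F2)] $\Gamma$ is a quasicircle, so conformal maps of a half-plane onto $G$ extend to uniformly quasiconformal maps of the sphere. For $\zeta\in\Gamma$ and $0<t\le1$, each of $\Omega\cap D(\zeta,t)$ and $G\cap D(\zeta,t)$ contains a disk of radius $t/C$. Both $\Omega$ and $G$ are Smirnov domains. See \cite{JK,Po}.
\item[(F3)] $\Omega$ is a uniform domain. Integration along its uniform curves gives the following (cf.\ \cite{GeM}). If $|\nabla u|\le d^{\gamma-1}$ in $\Omega$, then $\|u-u(z_0)\|_\gamma\le C$. If $|\nabla u|\le d^{\gamma-2}$, then $|u-u(z_0)|\le Cd^{\gamma-1}$.
\item[(F4)] (Beurling's estimate \cite[Chapter III]{GaM}.) For $\zeta\in\Gamma$, the harmonic measure of $\Gamma\setminus D(\zeta,t)$ at a point $z$ of $\Omega$ or $G$ is at most $C(|z-\zeta|/t)^{1/2}$. Together with Koebe's theorem this gives $\log(1/|b_p(z)|)\le C(d(z)/t)^{1/2}$ for $z\in G$ with $4d(z)\le t\le\min\{1,d(p)\}$.
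\end{itemize}

If $h\in C^\gamma(\Gamma)$ with $\gamma<1/2$, then (F4) and the interior gradient estimate give $|f'|\le Cd^{\gamma-1}$ in \eqref{eq:lap}. Hence $f\in A^\gamma$ by (F3). In the same way $1-|\Phi|\le Cd^{1/2}$, so $\Phi\in A^{1/2}$ by the Schwarz--Pick lemma.

Following Dyn'kin \cite{Dy}, we represent Cauchy integrals by the area transform
\[
\cC\mu(z)=\frac1\pi\iint\frac{\mu(a)}{z-a}\dd A(a).
\]
If $\|\varphi\|_\gamma\le1$ on $\Gamma$, Whitney's construction gives a continuous extension $\tilde\varphi$, supported in $\{d\le1\}$ and smooth off $\Gamma$, with $|\tilde\varphi|\le C$ and $|\nabla\tilde\varphi|\le Cd^{\gamma-1}$. Put $\mu_\varphi=\mathbf 1_G\,\bar\partial\tilde\varphi$. Let $B$ be analytic in $G$, continuous up to $\Gamma$ and bounded by $1$. Green's formula gives
\begin{equation}\label{eq:green}
P(B\varphi)=\cC(B\mu_\varphi)\quad\text{in }\Omega,\qquad\text{and}\qquad\|P(B\varphi)\|_\gamma\le C .
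\end{equation}
Indeed, by (F1) the function $\cC(B\mu_\varphi)$ is bounded and continuous in $\mathbb C$, and its gradient in $\Omega$ is at most
\[
C\iint_G d(a)^{\gamma-1}|z-a|^{-2}\dd A(a)\le Cd(z)^{\gamma-1},
\]
so (F3) applies. Moreover, $B\tilde\varphi-\cC(B\mu_\varphi)$ is analytic in $G$ and vanishes at $\infty$. The case $B=1$ shows that $P$ maps $C^\gamma(\Gamma)$ boundedly into $A^\gamma$.

\subsection{Approximation with preassigned poles}

A \emph{test function for $Q$} is a function $k$, analytic in $G$ and continuous up to $\Gamma$, with $|k|\le1$, that vanishes on $Q+2\{\infty\}$. By the Schwarz lemma,
\begin{equation}\label{eq:test}
|k(w)|\le C(1+|w|)^{-2}\prod_{p\in Q}|b_p(w)| .
\end{equation}
Define the seminorm
\[
[\varphi]_Q=\sup\Big\{\Big|\int_\Gamma\varphi k\dd\zeta\Big|:\ k\text{ is a test function for }Q\Big\}.
\]
It does not increase when $Q$ is enlarged. If $r$ is rational with no poles on $\Gamma$, then
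\begin{equation}\label{eq:rules}
[\varphi]_Q\le\|\varphi\|_{L^1(\Gamma)},\qquad [r]_{Q_r}=0,\qquad [r\varphi]_{Q+Q_r}\le\|r\|_{C(\Gamma)}[\varphi]_Q .
\end{equation}

\begin{lemma}\label{lem:dual}
Let $\|\varphi\|_\gamma\le1$ and $0<\eta<1/2$. Suppose that $\varphi=\varphi_1+\varphi_2$ with $\|\varphi_1\|_{C(\Gamma)}\le\eta$ and $[\varphi_2]_Q\le\eta^{2/\gamma}$. Then
\[
\dist_{C(\Ob)}\big(P\varphi,\cR(Q)\big)\le C(|Q|+1)\,\eta\log^2(1/\eta).
\]
In particular, for every $\varphi$ with $\|\varphi\|_\gamma\le1$,
\begin{equation}\label{eq:dual}
\dist_{C(\Ob)}\big(P\varphi,\cR(Q)\big)\le C(|Q|+1)\,[\varphi]_Q^{\gamma/3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $B=b_\infty\prod_{p\in Q}b_p$ and $u=P(B\varphi)$. For $z\in\Omega$, the function $d(z)B(\zeta)/(\zeta-z)$ is a test function for $Q$. Therefore
\[
|u(z)|\le C\eta\log\big(2+1/d(z)\big)+\eta^{2/\gamma}/d(z).
\]
By (F2), every point of $\Ob$ lies within $C\eta^{1/\gamma}$ of a point of $\Omega$ where $d\ge\eta^{1/\gamma}/C$. Since $\|u\|_\gamma\le C$, it follows that $\|u\|_{C(\Ob)}\le C\eta\log(1/\eta)$.

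By the remark after \eqref{eq:green}, $\varphi-u/B$ extends meromorphically to $G$ with poles in $Q$. Hence $R=P(\varphi-u/B)$ belongs to $\cR(Q)$. As $1/B=\bar B$ on $\Gamma$,
\[
P\varphi(z)-R(z)=\frac1{2\pi i}\int_\Gamma\frac{u(\zeta)-u(z)}{B(\zeta)(\zeta-z)}\dd\zeta+u(z)\,P\bar B(z).
\]
We have $|u(\zeta)-u(z)|\le C\min\{\eta\log(1/\eta),|\zeta-z|^\gamma\}$, so the integral is at most $C\eta\log^2(1/\eta)$ by (F1).

It remains to show that $|P\bar B|\le C(|Q|+1)$, an estimate of Gonchar--Grigoryan type \cite{GG}. Clearly $|P\bar B(z_0)|\le C$. Green's formula gives
\[
|P\bar B(z)-P\bar B(z_0)|\le\frac1\pi\sum_{p\in Q+\{\infty\}}\iint_G|b_p'(a)|\Big|\frac1{a-z}-\frac1{a-z_0}\Big|\dd A(a)
=\frac1\pi\sum_p\iint_{\mathbb D}|\Theta_p'|\dd A,
\]
where $\Theta_p(b_p(a))=\log\frac{a-z}{a-z_0}$. The function $e^{\Theta_p}$ is univalent and has no zeros, so $|\Theta_p'(x)|\le4/(1-|x|^2)$ by Koebe's theorem. Thus the image of $\{|x|<1-2^{-j}\}$ under $\Theta_p$ has width at most $Cj$. It meets each vertical line in length at most $2\pi$, so its area is at most $Cj$. The Cauchy--Schwarz inequality on dyadic annuli gives $\iint_{\mathbb D}|\Theta_p'|\dd A\le C\sum_j(j2^{-j})^{1/2}\le C$.

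For \eqref{eq:dual}, take $\varphi_1=0$ and let $\eta$ decrease to $[\varphi]_Q^{\gamma/2}$. If that number is at least $1/2$, the claim is trivial.
\end{proof}

We also use a simple observation. An error that is bounded both by $C$ and by $Cn^A\eps^c$, with $A\ge1$, is bounded by $Cn\eps^{c/A}$. The bound $C$ is always available from the zero approximant. For the same reason we may assume that $\eps$ is small.

\section{Schwarz reflection and the push-forward of quadratic differentials}\label{sec:3}

Let $s$ be as in \eqref{eq:hyp} and put
\[
\tau(z)=\overline{s(z)} .
\]
This map moves each point of $\Gamma$ by at most $\eps$. If it sent $G$ into $\Omega$, then $\overline{g\circ\tau}$ would approximately continue $\bar g$ to $G$ for every $g\in A^\gamma$. The obstruction is the set of exterior points that $\tau$ sends back into $G$. The next lemma shows that it suffices to make the test functions small there.

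\begin{lemma}\label{lem:res}
Let $U\subset G$ be a bounded measurable set with $d\ge2\|\bar z-s\|_{C(\Gamma)}$ and $d\ge\eps$ on $U$. Let $\mu$ be bounded and supported in $U$, and put $Y=G\cap\tau^{-1}(U)$. Then every test function $k$ satisfies
\[
\Big|\int_\Gamma\overline{\cC\mu\circ\tau}\;k\dd\zeta\Big|\le2\sqrt{\deg s}\ \|\mu\|_{L^2(U)}\|k\|_{L^2(Y)} .
\]
\end{lemma}

\begin{proof}
For almost every $a\in U$, the residue theorem in $G$ gives
\[
\int_\Gamma\frac{k\dd\zeta}{s-\bar a}=-2\pi i\sum_{w\in G,\ \tau(w)=a}\frac{k(w)}{s'(w)} .
\]
Multiply by $\overline{\mu(a)}/\pi$, integrate, and substitute $a=\tau(w)$. The result has modulus at most $2\iint_Y|\mu\circ\tau||s'||k|\dd A$. Now apply the Cauchy--Schwarz inequality, noting that $\tau$ takes each value at most $\deg s$ times.
\end{proof}

\subsection{The exterior poles of $s$}

\begin{lemma}\label{lem:blow}
There are $b>0$ and $C_0\ge2$, depending only on $\Gamma$, such that $B=b_\infty\prod_{p\in Q_s}b_p$ satisfies $|B(w)|\le e^{-b}$ whenever $w\in G$, $\tau(w)\in G$ and $d(\tau(w))\ge C_0\eps$.
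\end{lemma}

\begin{proof}
We use a rescaling argument, whose limit is a simple case of Sakai's classification of null quadrature domains \cite{Sa}. If the lemma fails, there are sequences $s_j,\eps_j,w_j$ with $w_j,\tau_j(w_j)\in G$,
\[
\eps_j/d(\tau_j(w_j))\to0\qquad\text{and}\qquad B_j(w_j)\to1,
\]
where $B_j$ has been multiplied by a unimodular constant. Put $\ell_j=d(w_j)$. Since $|b_\infty(w_j)|\to1$, we have $\ell_j\to0$.

Let $t_j=\max\{\ell_j,\eps_j\}$. By (F2) there are $a_j\in\Omega$ with $|a_j-w_j|\le2t_j$ and $d(a_j)\ge t_j/C$. The function
\[
H_j(z)=B_j(z)\,\frac{s_j(z)-\bar a_j}{z-a_j}
\]
is analytic in $G$, and $|H_j|\le1+\eps_j/d(a_j)\le C$ by the maximum principle. Evaluation at $w_j$ gives $d(\tau_j(w_j))\le Ct_j$. Hence $\eps_j/t_j\to0$, and $t_j=\ell_j$ for large $j$.

Let $\Psi_j$ map the upper half-plane $\mathbb H$ conformally onto $G$, with $\Psi_j(i)=w_j$ and $\Psi_j(iy_j)=\infty$ for some $y_j>1$. Then $y_j\to\infty$. Put $\psi_j=(\Psi_j-a_j)/\ell_j$. The values $\psi_j(i)$ are bounded, and $1/C\le|\psi_j'(i)|\le C$ by the theorems of Schwarz and Koebe. By (F2) and the compactness of quasiconformal maps, a subsequence of the extended maps converges uniformly in the spherical metric to a quasiconformal homeomorphism $\psi$. It fixes $\infty$, is conformal in $\mathbb H$, and satisfies $|\psi|\ge1/C$ on $\overline{\mathbb H}$.

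On $\mathbb R$ we have $H_j\circ\Psi_j=(B_j\circ\Psi_j)\big(\bar\psi_j/\psi_j+o(1)\big)$. The first factor is unimodular and its Poisson mean at $i$ tends to $1$, so it tends to $1$ in measure. Therefore $H_j\circ\Psi_j$ converges in $\mathbb H$ to a bounded analytic function $H$ with continuous boundary values $\bar\psi/\psi$.

By Morera's theorem, the function equal to $\psi(z)$ on $\overline{\mathbb H}$ and to $\overline{(H\psi)(\bar z)}$ below the axis is entire. Call it $\psi^*$. A quasiconformal map of the plane has polynomial growth, so $\psi^*$ is a polynomial. It is injective on $\mathbb H$, so its degree is at most $2$. Degree $2$ would give $|\psi(x)-\psi(-x)|=o(|\psi(x)-\psi(0)|)$ as $x\to+\infty$, contrary to quasisymmetry. Thus $\psi^*$ is affine, and $\psi^*(-i)\notin\psi(\overline{\mathbb H})$. On the other hand,
\[
\frac{\tau_j(w_j)-a_j}{\ell_j}=\overline{\Big(\frac{H_j(w_j)\psi_j(i)}{B_j(w_j)}\Big)}\longrightarrow\psi^*(-i),
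\]
and the left side lies in $\psi_j(\mathbb H)$. This contradicts uniform convergence.
\end{proof}

\subsection{A set of $8n+4$ poles}

The rest of this section proves the central estimate of the paper.

\begin{theorem}\label{thm:conj}
There is a set $Q^*\subset G$ of at most $8n+4$ points, depending only on $\Gamma$, $s$ and $\eps$, such that
\[
[\bar g]_{Q^*}\le Cn\,\eps^{\gamma/840}\|g\|_\gamma\qquad\text{for all }0<\gamma<1\text{ and }g\in A^\gamma .
\]
\end{theorem}

The rational map $F=\tau\circ\tau$ is close to the identity near most of $\Gamma$. It has degree about $n^2$, but only about $4n$ critical values. After one linear condition is imposed for each critical value, a quadratic differential with singularities on $\Gamma$ is almost invariant under $F$. It then has almost no mass near the other preimages of $\Gamma$, and these contain the obstruction described above. This is a quantitative form of Thurston's contraction principle \cite{DH}, which Epstein \cite{Ep} used to count nonrepelling cycles.

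Put
\[
\lambda=\eps^{1/420},\qquad\delta=\lambda^{11}.
\]
We may assume that $\lambda$ is smaller than a constant depending on $\Gamma$ and that $n\le1/\lambda$. Otherwise the theorem holds with $Q^*=\emptyset$. By adding a small multiple of $z$ to $s$ if necessary, we arrange that
\[
s(\infty)=\infty,\qquad\deg s\le n+1,\qquad\|\bar z-s\|_{C(\Gamma)}\le2\eps .
\]
We have $F=s^*\circ s$, where $s^*(z)=\overline{s(\bar z)}$. Each factor has at most $2n$ critical points on the sphere. Hence $F$ fixes $\infty$ and has at most $4n$ distinct critical values.

Let $Z$ consist of the finite zeros and poles of $s$ and of $F(z)-z$, the latter being omitted if $F(z)\equiv z$. With multiplicities, $|Z|\le12n^2$. Call a point $\zeta$ \emph{$t$-regular} if $\dist(\zeta,Z)\ge20n^2t$. The logarithmic derivatives of $s$ and $F-z$ are then at most $1/t$ on $D(\zeta,t)$. So each of these functions $u$ satisfies
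\begin{equation}\label{eq:logder}
|u|\le e|u(\zeta)|,\qquad|u'|\le e|u(\zeta)|/t\qquad\text{on }D(\zeta,t).
\end{equation}
Suppose that $\zeta\in\Gamma$ is $t$-regular and $2\eps<t\le1$. Applying \eqref{eq:logder} to $s$ gives
\[
|F(\zeta)-\zeta|\le|\tau(\tau(\zeta))-\tau(\zeta)|+|\tau(\zeta)-\zeta|\le C\eps/t .
\]
A second application gives
\begin{equation}\label{eq:reg}
|s|\le C,\qquad|F-z|\le C\eps/t,\qquad|F'-1|\le C\eps/t^2\qquad\text{on }D(\zeta,t).
\end{equation}
Define the sets
\begin{align*}
U&=\{a\in G:\ d(a)\ge\delta/2,\ |a-\zeta|\le\delta\text{ for some $\lambda^5$-regular }\zeta\in\Gamma\},\\
Y&=G\cap\tau^{-1}(U),\qquad
Y_0=\{w\in Y:\ d(w)\ge\lambda^{14},\ w\text{ is $\lambda^{14}$-regular}\}.
\end{align*}
The set $Y_0$ is compact, and the poles will be chosen from it. By (F1),
\begin{equation}\label{eq:area}
\operatorname{area}(Y\setminus Y_0)\le C\lambda^{14}+Cn^6\lambda^{28}\le C\lambda^{14}.
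\end{equation}

\begin{lemma}\label{lem:side}
For each $w\in Y_0$ there is a $\lambda^5$-regular point $\zeta\in\Gamma$ such that $D=D(\zeta,3\delta)$ satisfies
\[
D(w,\lambda^{26})\subset F^{-1}(D)\setminus D .
\]
\end{lemma}

\begin{proof}
Let $a=\tau(w)$, and take $\zeta$ from the definition of $U$. By \eqref{eq:reg} and Cauchy's estimate, $|s''|\le C\lambda^{-10}$ on $D(\zeta,5\delta)$. On that disk we therefore have
\[
\tau(z)=\zeta+\overline{s'(\zeta)}\,\overline{(z-\zeta)}+\mathcal O(\lambda\delta).
\]
Choose $\zeta'\in\Gamma$ with $|\zeta'-\zeta|=\delta$. Since $|\tau(\zeta')-\zeta'|\le2\eps$, we get $\overline{s'(\zeta)}=(\zeta'-\zeta)/\overline{(\zeta'-\zeta)}+\mathcal O(\lambda)$. Thus, on $D(\zeta,5\delta)$, the map $\tau$ is within $C\lambda\delta$ of the reflection in the line $\ell$ through $\zeta$ and $\zeta'$.

It follows that $\Gamma\cap D(\zeta,5\delta)$ lies in a strip of width $C\lambda\delta$ about $\ell$. Removing this strip from the disk leaves two components, each contained in $\Omega$ or in $G$. The disks of radius $\delta/C$ provided by (F2) do not fit in the strip. Hence one component lies in $\Omega$ and the other in $G$.

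Since $D(a,\delta/2)\subset G$, the point $a$ lies in the second component, at distance at least $\delta/3$ from $\ell$. If $|w-\zeta|<4\delta$, then $w$ would be within $C\lambda\delta$ of the mirror image of $a$, and so would lie in $\Omega$. Therefore $|w-\zeta|\ge4\delta$, and $D(w,\lambda^{26})$ does not meet $D$.

Finally, \eqref{eq:logder} gives $|s'|\le C\lambda^{-14}$ on $D(w,\lambda^{26})$. So $\tau$ maps this disk into $D(a,C\lambda^{12})\subset D(\zeta,2\delta)$, and it maps $D(\zeta,2\delta)$ into $D$.
\end{proof}

Write $e_w(\xi)=1/(w-\xi)$ for $\xi\in\Gamma$, and put $N=4n+2$.

\begin{lemma}\label{lem:rank}
There is a subspace $L\subset L^2(\Gamma)$ with $\dim L\le N$ such that $\dist_{L^2(\Gamma)}(e_w,L)\le C\lambda^{42}$ for all $w\in Y_0$.
\end{lemma}

\begin{proof}
The push-forward of a quadratic differential $q(z)\dd z^2$ by $F$ is given by
\[
F_*q(z)=\sum_{F(x)=z}\frac{q(x)}{F'(x)^2}.
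\]
The triangle inequality and a change of variables give, for every measurable set $S$,
\begin{equation}\label{eq:contr}
\iint_S|F_*q|\dd A\le\iint_{F^{-1}(S)}|q|\dd A .
\end{equation}

Let $X$ be the set of $\lambda^{116}$-regular points of $\Gamma$. By (F1) and \eqref{eq:reg},
\begin{equation}\label{eq:X}
\operatorname{length}(\Gamma\setminus X)\le Cn^4\lambda^{116}\le C\lambda^{112},\qquad
|F(\xi)-\xi|+|F'(\xi)-1|\le C\lambda^{188}\quad(\xi\in X).
\end{equation}
For $\xi\in X$ and almost every $z$ we have the known identity (cf.\ \cite[Lemma 2.1]{Le})
\begin{equation}\label{eq:levin}
\sum_{F(x)=z}\frac1{(x-\xi)F'(x)^2}=\frac1{F'(\xi)\,(z-F(\xi))}+\sum_v\frac{\alpha_v(\xi)}{z-v}.
\end{equation}
Here $v$ runs over the finite critical values of $F$, and $\alpha_v(\xi)$ is the sum of the residues of $1/((x-\xi)F'(x))$ at the critical points above $v$. Each $\alpha_v$ is rational and has no poles on $X$. To verify \eqref{eq:levin}, add up the residues in $x$ of $1/\big((x-\xi)F'(x)(z-F(x))\big)$. This function is $\mathcal O(x^{-2})$ at infinity and is regular at the poles of $F$. At a critical point above $v$, the factor $z-F(x)$ may be replaced by $z-v$, because $(F-v)/F'$ is regular there.

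Let $L$ be spanned by $\mathbf 1_X$, $\xi\mathbf 1_X$ and the functions $\alpha_v\mathbf 1_X$. Let $\|\varphi\|_{L^2(\Gamma)}\le1$, and suppose that $\int_\Gamma\varphi l\,|\mathrm d\xi|=0$ for all $l\in L$. By duality it suffices to bound $\int_\Gamma\varphi e_w|\mathrm d\xi|$. The contribution of $\Gamma\setminus X$ is at most $C\lambda^{56}/d(w)\le C\lambda^{42}$. The remaining contribution is $q(w)$, where
\[
q(z)=\int_X\frac{\varphi(\xi)}{z-\xi}\,|\mathrm d\xi| .
\]
The first two orthogonality conditions give $q=\mathcal O(z^{-3})$ at infinity, so $q\in L^1(\mathbb C)$. The other conditions and \eqref{eq:levin} give
\[
F_*q(z)-q(z)=\int_X\Big(\frac1{F'(\xi)(z-F(\xi))}-\frac1{z-\xi}\Big)\varphi(\xi)\,|\mathrm d\xi| .
\]
Fix a large disk centered at $0$ that contains $\Ob$. By \eqref{eq:X}, the $L^1$ norm of this difference on the disk is at most $C\lambda^{188}\log(1/\lambda)$, and its modulus on the boundary circle is at most $C\lambda^{188}$. Outside the disk it is analytic, and it is integrable by \eqref{eq:contr}. It therefore vanishes to third order at infinity and is bounded there by $C\lambda^{188}|z|^{-3}$. In particular,
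\[
\|F_*q-q\|_{L^1(\mathbb C)}\le C\lambda^{94}.
\]

Let $D$ be the disk of Lemma \ref{lem:side}. Applying \eqref{eq:contr} to $S=\mathbb C\setminus D$ gives
\[
\iint_{F^{-1}(D)}|q|\dd A\le\|q\|_{L^1(\mathbb C)}-\iint_{\mathbb C\setminus D}|F_*q|\dd A\le\iint_D|q|\dd A+C\lambda^{94}.
\]
Subtracting the integral over $D\cap F^{-1}(D)$, we obtain
\[
\iint_{F^{-1}(D)\setminus D}|q|\dd A\le\iint_{D\setminus F^{-1}(D)}|q|\dd A+C\lambda^{94}.
\]
By \eqref{eq:reg}, $F$ moves the points of $D$ by at most $C\lambda^{415}$. So $D\setminus F^{-1}(D)$ has area at most $C\lambda^{188}$. Since $\iint_S|z-\xi|^{-1}\dd A\le2\sqrt{\pi\operatorname{area}S}$ for every $S$, the right side is at most $C\lambda^{94}$.

By Lemma \ref{lem:side}, the region on the left contains $D(w,\lambda^{26})$, on which $q$ is analytic. The mean value property gives $|q(w)|\le C\lambda^{94-52}=C\lambda^{42}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
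\emph{Step 1: selection of the poles.} Choose $p_1,p_2,\ldots\in Y_0$ successively, so that $p_{j+1}$ attains
\[
\beta_j=\max_{w\in Y_0}\dist_{L^2(\Gamma)}\big(e_w,\operatorname{span}\{e_{p_1},\ldots,e_{p_j}\}\big).
\]
Let $Q^*=\{p_1,\ldots,p_{2N}\}$. If $Y_0$ is empty or is exhausted earlier, we stop and set $\beta_{2N}=0$.

We bound $\beta_{2N}$ as in DeVore, Petrova and Wojtaszczyk \cite{DPW}. The Gram matrix of the $2N$ selected kernels has determinant $\prod_{j<2N}\beta_j^2\ge\beta_{2N}^{4N}$. Its trace is at most $CN\lambda^{-28}$. By Lemma \ref{lem:rank}, its $N$ smallest eigenvalues have sum at most $CN\lambda^{84}$. Apply the arithmetic-geometric mean inequality to each half of the spectrum. This gives $\beta_{2N}^4\le C\lambda^{56}$, that is, $\beta_{2N}\le C\lambda^{14}$.

Let $k$ be a test function for $Q^*$. We have $2\pi i\,k(w)=\int_\Gamma ke_w\dd\xi$ for $w\in G$, and $k(p_j)=0$. Hence $|k|\le C\lambda^{14}$ on $Y_0$. Together with \eqref{eq:test} and \eqref{eq:area}, this yields
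\begin{equation}\label{eq:kY}
\|k\|_{L^2(Y)}^2\le C\lambda^{14}+C\iint\min\{\lambda^{14},|w|^{-2}\}^2\dd A\le C\lambda^{14}.
\end{equation}

\emph{Step 2: decomposition of $g$.} Let $\|g\|_\gamma\le1$. Take a smooth cutoff $\chi$ that equals $1$ where $d\le\delta/2$ and $0$ where $d\ge\delta$, with $|\nabla\chi|\le C/\delta$. As in \eqref{eq:green}, $g=\cC\mu$ on $\Ob$, where $\mu=\mathbf 1_G\bar\partial(\chi\tilde g)$. Write $\mu=\mu_1+\mu_2+\mu_3$, where the three terms are the restrictions of $\mu$ to $\{d<\delta/2\}$, to $\{\delta/2\le d\le\delta\}\setminus U$, and to $U$.

We have $|\mu_1|\le Cd^{\gamma-1}$ and $|\mu_2|+|\mu_3|\le C/\delta$. The support of $\mu_2$ lies within $21n^2\lambda^5$ of $Z$, so its area is at most $Cn^4\lambda^5\delta\le C\lambda\delta$. By (F1),
\[
\|\cC\mu_1+\cC\mu_2\|_{L^1(\Gamma)}\le C(\delta^\gamma+\lambda)\log(1/\delta)\le C\lambda^{\gamma/2}.
\]
On $\Gamma$ we also have $|\cC\mu_3-\cC\mu_3\circ\tau|\le C\eps/\delta^2$. Finally, $\|\mu_3\|_{L^2}\le C\delta^{-1/2}$, so Lemma \ref{lem:res} and \eqref{eq:kY} give
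\[
\big[\,\overline{\cC\mu_3\circ\tau}\,\big]_{Q^*}\le C(n/\delta)^{1/2}\lambda^7\le C\lambda .
\]
Adding the three estimates, we obtain $[\bar g]_{Q^*}\le C\lambda^{\gamma/2}=C\eps^{\gamma/840}$.
\end{proof}

\section{Proofs of Theorems \ref{thm:1}--\ref{thm:4}}\label{sec:4}

From now on $s$ is again the original function in \eqref{eq:hyp}.

\begin{proof}[Proof of Theorem \ref{thm:1}]
We may assume that $n\le1/\eps$. Take $b$ and $C_0$ from Lemma \ref{lem:blow}. Put $C_\Gamma=4/b$ and $Q=m(Q_s+\{\infty\})+Q_r$. Let $\mu$ be the restriction of $\mu_f$ to $U=\{a\in G:C_0\eps\le d(a)\le1\}$. By (F1), on $\Gamma$ we have
\[
|f-\cC\mu|\le C\eps^\gamma\log(1/\eps),\qquad|\cC\mu-\cC\mu\circ\tau|\le C\eps^\gamma .
\]
Since $f=2h-\bar f$ on $\Gamma$, we can write $f=\varphi_1+\varphi_2$ with
\[
\varphi_2=2r-\overline{\cC\mu\circ\tau},\qquad\|\varphi_1\|_{C(\Gamma)}\le C\eps^\gamma\log(1/\eps).
\]
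By Lemma \ref{lem:blow} and \eqref{eq:test}, every test function for $Q$ has $L^2$ norm at most $Ce^{-bm}\le C\eps^4$ on $G\cap\tau^{-1}(U)$. Lemma \ref{lem:res} and \eqref{eq:rules} then give $[\varphi_2]_Q\le C\sqrt n\,\eps^{3}\le C\eps^2$. Apply Lemma \ref{lem:dual} to $f/C$ with $\eta=\eps^\gamma\log(1/\eps)$. The theorem follows, because $Pf=f$ and $|Q|\le Cn\log(1/\eps)$.
\end{proof}

\begin{remark}\label{rem:ellipse}\rm
The multiplicity $m$ cannot be bounded. Let $\Gamma$ be a noncircular ellipse. Its Schwarz function is analytic off the focal segment and has a simple pole at $\infty$. So for every $\eps$ there is an approximant $s$ with $Q_s=\{\infty\}$. Take
\[
h=\Re\frac1{z-z_0},\qquad r=\frac12\Big(\frac1{z-z_0}+\frac1{s-\bar z_0}\Big).
\]
The argument principle gives $|Q_r|=2$. If $\Phi(z_0)=0$ and $\Phi'(z_0)>0$, the solution is $f=(z-z_0)^{-1}+\Phi'(z_0)(\Phi-1/\Phi)$. It is not rational, since the conformal map of an ellipse is transcendental. Hence it is not a uniform limit of rational functions of bounded degree.
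\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Take $Q^*$ from Theorem \ref{thm:conj}. On $\Gamma$ we have $f=2(h-r)+2r-\bar f$. By \eqref{eq:rules},
\[
[f]_{Q^*+Q_r}\le C\eps+[\bar f]_{Q^*}\le Cn\eps^{\gamma/840}.
\]
Now apply \eqref{eq:dual} and the observation at the end of Section \ref{sec:2}. Letting $\eps$ decrease to $\rho_n+E_n(h;\Gamma)$ gives \eqref{eq:main}.

For the conformal map, let $z_0=\Phi^{-1}(0)$ and $g=(z-z_0)/\Phi\in A^{1/2}$. Then $\Phi=\bar g/(\bar z-\bar z_0)$ on $\Gamma$. With $r=1/(s-\bar z_0)$ we have $\|\Phi-r\bar g\|_{C(\Gamma)}\le C\eps$. Hence $[\Phi]_{Q^*+Q_r}\le C\eps+C[\bar g]_{Q^*}$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
The additional difficulty is that $f_1'$ and $f_2$ may be unbounded. In this proof $x\preceq y$ means $x\le Cn^Ay$, with $A$ depending only on $\gamma$. The exponent $c$ may decrease from line to line.

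The function $V$ is biharmonic and $\partial\bar\partial V=-\overline{f_1''}$. Interior estimates give $|f_1''|\le Cd^{\gamma-2}$, so $f_1\in A^\gamma$ by (F3). Consequently
\[
W:=\bar zf_1'+f_2=\kappa\overline{f_1}-\overline V\in C^\gamma(\Ob).
\]
For $g\in A^\gamma$ define
\[
Jg(z)=-\frac1\pi\iint\mu_g(a)\,\frac{\bar z-\bar a}{(z-a)^2}\dd A(a).
\]
Then $\bar\partial Jg=g'$ in $\Omega$. The kernel and its gradient obey the same bounds as the Cauchy kernel, so $\|Jg\|_\gamma\le C\|g\|_\gamma$ as in \eqref{eq:green}. This holds for every exponent in $(0,1)$.

\emph{Step 1: a weak estimate for $f_1$.} We have $W-Jf_1\in A^\gamma$. Split the integral defining $Jf_1$ at $d(a)=t$. The part with $d(a)<t$ has norm at most $Ct^{\gamma/2}$ in $L^1(\Gamma)$. The other part has the form $\bar zg_1+g_2$ with $g_j\in A^\gamma$ and $\|g_j\|_\gamma\le Ct^{-3}$. Theorem \ref{thm:conj} and \eqref{eq:rules} give
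\[
[\overline W]_{Q^*+\{\infty\}}\preceq t^{\gamma/2}+t^{-3}\eps^c .
\]
Take $t$ to be a small power of $\eps$. Since $\kappa f_1=h+\overline W$ on $\Gamma$, we obtain
\[
[f_1]_{Q_1}\preceq\eps^c,\qquad Q_1=Q^*+\{\infty\}+Q_r .
\]

\emph{Step 2: construction of $R_1$.} Let $t\in[\eps,1)$ be a new parameter. Let $Q_2$ consist of the points $p\in Q_1$ with $d(p)\ge t$.

For a discarded point $p$, let $\zeta_p\in\Gamma$ be nearest to $p$. The points of $\Gamma$ at arc distance at least $l$ from $\zeta_p$ form an arc. By (F4), $b_p$ maps it onto an arc of length at most $C\sqrt{t/l}$. Normalize $b_p$ to equal $1$ at the point of $\Gamma$ at greatest arc distance from $\zeta_p$. Then $\|1-b_p\|_{L^1(\Gamma)}\le C\sqrt t$. A test function for $Q_2$, multiplied by the factors $b_p$ of the discarded points, is a test function for $Q_1$. Therefore
\[
[f_1]_{Q_2}\le[f_1]_{Q_1}+Cn\sqrt t\preceq t^c .
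\]
By \eqref{eq:dual}, there is $R_1\in\cR(Q_2)$ with $\|f_1-R_1\|_{C(\Ob)}\preceq t^c$.

The maximum principle gives $|R_1|\le\|R_1\|_{C(\Gamma)}/\prod_{p\in Q_2}|b_p|$ in $G$. By (F4), $|R_1|\preceq1$ within distance $t/(4n^2)$ of $\Ob$. Cauchy's estimates yield $\|R_1\|_\gamma+\|R_1'\|_\gamma\preceq t^{-2}$.

Put $g=f_1-R_1$. We have $\|g\|_{\vartheta\gamma}\le C\|g\|_{C(\Ob)}^{1-\vartheta}\|g\|_\gamma^\vartheta$ for $0<\vartheta<1$. For a small $\vartheta$ depending only on $\gamma$, this gives $\|g\|_{\vartheta\gamma}\preceq t^c$. Hence
\begin{equation}\label{eq:Jg}
\|Jg\|_{C(\Ob)}+\|PJg\|_{C(\Ob)}\preceq t^c .
\end{equation}

\emph{Step 3: construction of $R_2$.} Let $W_1=W-\bar zR_1'$, so that $\|W_1\|_\gamma\preceq t^{-2}$. On $\Gamma$,
\[
W_1=\kappa\overline{f_1}-(\tilde r+sR_1')-(\bar h-\tilde r)-(\bar z-s)R_1' .
\]
Put $Q_3=2Q_1+Q_s+Q_{\tilde r}$, so that $|Q_3|\le20n+10$. Theorem \ref{thm:conj} and \eqref{eq:rules} give $[W_1]_{Q_3}\preceq t^{-2}\eps^c$. By \eqref{eq:dual}, there is $R_2\in\cR(Q_3)$ with $\|PW_1-R_2\|_{C(\Ob)}\preceq t^{-2}\eps^c$.

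Since $\bar\partial W_1=g'$, the function $W_1-Jg$ is analytic in $\Omega$. It therefore equals $PW_1-PJg$. With \eqref{eq:Jg} we obtain $\|W_1-R_2\|_{C(\Ob)}\preceq t^c+t^{-2}\eps^c$. Finally,
\[
V-\big(\kappa R_1-z\overline{R_1'}-\overline{R_2}\big)=\kappa g-\overline{(W_1-R_2)} .
\]
The choice $t=\eps^{c/4}$ and the observation at the end of Section \ref{sec:2} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
The inversion $T(z)=1/(z-z_0)$ maps $\Gamma$ to a chord-arc curve and exchanges its two sides. It preserves degrees and, up to constants, H\"older norms on the curve. It transforms $\varphi-P\varphi$ into the Cauchy integral for $T(\Gamma)$, up to an additive constant. Moreover, $1/(s-\bar z_0)$ approximates $\overline T$ on $\Gamma$ within $C\eps$. Thus Lemma \ref{lem:dual} and Theorem \ref{thm:conj} also apply with the roles of $\Omega$ and $G$ exchanged.

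\emph{The first inequality.} Let $\|\varphi\|_{1/2}\le1$. Write $\bar\varphi=g_++g_-$, where $g_+=P\bar\varphi$ and $g_-$ is analytic in $G$. The definition of $K$ gives
\[
K\varphi=P\overline{g_+}-\big(\overline{g_-}-P\overline{g_-}\big).
\]
By Theorem \ref{thm:conj} and \eqref{eq:dual}, the first term is within $Cn\eps^c$ of $\cR(Q^*)$. By inversion, the second term is within $Cn\eps^c$ of a rational function whose poles lie in a fixed set of at most $8n+4$ points of $\Omega$. The sum of the two spaces has dimension at most $16n+9$. Take $\eps=2\rho_n$. (If $\rho_n=0$, then $\bar z$ is rational on $\Gamma$, so $\Gamma$ is a circle and $K\varphi$ is constant.)

\emph{The second inequality.} Let $\Delta>\Delta_n$ be small, and choose a space $L$ of dimension at most $n$ that achieves accuracy $\Delta$. Consider the operator
\[
M\varphi(z)=P(\bar z\varphi)(z)-\bar z\,P\varphi(z)=\frac1{2\pi i}\int_\Gamma m_\zeta(z)\varphi(\zeta)\dd\zeta,\qquad m_\zeta(z)=\frac{\bar\zeta-\bar z}{\zeta-z}.
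\]
Since $P(z\bar\varphi)-zP\bar\varphi$ is constant, $M\varphi$ differs from $K(\bar z\varphi)-\bar zK\varphi$ by a constant. So $M\varphi$ is within $C\Delta\|\varphi\|_{1/2}$ of the space $L'=L+\bar zL+\mathbb C$, whose dimension is at most $2n+1$.

Fix $\zeta_0\in\Gamma$ and an arc of length $t$ containing it. By the chord-arc condition, a multiple $\varphi$ of a trapezoidal function on this arc satisfies
\[
\int_\Gamma\varphi\dd\zeta=2\pi i,\qquad\|\varphi\|_{L^1(\Gamma)}\le C,\qquad\|\varphi\|_{1/2}\le Ct^{-2}.
\]
For $\zeta$ on the arc, $|m_\zeta(z)-m_{\zeta_0}(z)|\le C\min\{1,t/|z-\zeta_0|\}$. Hence $\|M\varphi-m_{\zeta_0}\|_{L^2(\Gamma)}\le C\sqrt t$. With $t=\Delta^{2/5}$, every $m_{\zeta_0}$ is within $C\Delta^{1/5}$ of $L'$ in $L^2(\Gamma)$. Therefore $M$ is within $C\Delta^{1/5}$, in the Hilbert--Schmidt norm, of an operator of rank at most $2n+1$.

By Cauchy's theorem,
\[
\int_\Gamma g_2\,Mg_1\dd z=\mp\int_\Gamma\bar z\,g_1g_2\dd z .
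\]
The upper sign holds for polynomials $g_1,g_2$. The lower sign holds for polynomials in $1/(z-z_0)$ that vanish at $\infty$. By (F2), these functions are dense in the Smirnov space $E^2(\Omega)$ and in the subspace of $E^2(G)$ vanishing at $\infty$, respectively. If $\Psi$ is the conformal map from the corresponding side of the unit circle, the substitution $g\mapsto(g\circ\Psi)\sqrt{\Psi'}$ is an isometry onto a Hardy space. It turns the right side into the Hankel form with symbol $\overline\Psi$.

We now use the Adamyan--Arov--Krein theorem \cite{AAK}. It states that the distance from a normalized Hankel form to the forms of rank at most $j$ equals the $L^\infty$ distance from its symbol to the quotients $k/B$, where $k\in H^\infty$ and $B$ is a Blaschke product of degree at most $j$.

It follows that $\bar z$ is within $C\Delta^{1/5}$, almost everywhere on $\Gamma$, of a function that is meromorphic in $G$, is bounded near $\Gamma$, and has at most $2n+1$ poles. If $Q$ is its multiset of poles, then $[\bar z]_Q\le C\Delta^{1/5}$. By \eqref{eq:dual}, $E_{2n+1}(P\bar z;\Gamma)\le Cn\Delta^c$. The same argument in $\Omega$ gives $E_{2n+1}(\bar z-P\bar z;\Gamma)\le Cn\Delta^c$. Add the two approximants and let $\Delta$ decrease to $\Delta_n$.
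\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
The equivalence follows from Theorem \ref{thm:4} and the monotonicity of both sequences. If $h=H(z,\bar z)$ for a polynomial $H$ of degree $j$, then $r=H(z,s)$ has degree at most $j(n+1)$, and $\|h-r\|_{C(\Gamma)}\le C\eps$. Now apply \eqref{eq:main}.
\end{proof}

\section{Application to corner singularities}\label{sec:5}

By Theorems \ref{thm:2} and \ref{thm:3}, a convergence proof on a corner domain needs no expansion of the solution at the corners. Only the boundary and the data have to be approximated, and they need not be analytic anywhere.

\begin{definition}
A function $u$ on $[0,1]$ is of Gevrey class $2$ if $|u^{(j)}|\le C^{j+1}(j!)^2$ for all $j\ge0$. A Gevrey polygon is a Jordan domain bounded by finitely many arcs with regular parametrizations of this class, meeting at interior angles in $(0,2\pi)$. A function on its boundary is piecewise Gevrey if it is continuous and is of this class in the parameter of each side.
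\end{definition}

This includes all straight or analytic curvilinear polygons without cusps, with continuous piecewise analytic data.

\begin{theorem}\label{thm:corner}
Let $\Omega$ be a Gevrey polygon and let $h$ be piecewise Gevrey. For real $h$, the solution of \eqref{eq:lap} is approximated uniformly on $\Ob$ by rational functions of degree $n$ with error $\mathcal O(e^{-b\sqrt n})$, for some $b>0$. The same holds for the conformal map $\Phi$. It also holds, in the sense of Theorem \ref{thm:3}, for every H\"older continuous field \eqref{eq:gour} with boundary values $h$.
\end{theorem}

\begin{proof}
The curve $\Gamma$ is chord-arc, and $\bar z$, $h$ and $\bar h$ are piecewise Gevrey. By Theorems \ref{thm:2} and \ref{thm:3}, it suffices to prove that $E_n(\varphi;\Gamma)=\mathcal O(e^{-b\sqrt n})$ for every piecewise Gevrey function $\varphi$.

By Dyn'kin's theorem \cite{Dy}, a function of Gevrey class $2$ has a $C^1$ extension $u$ to the plane with $|\bar\partial u|\le C\exp(-b_0/\dist(\cdot,[0,1]))$ for some $b_0>0$. Apply this to a positively oriented parametrization $\chi$ of a side, and to $\varphi\circ\chi$. The extended $\chi$ is a diffeomorphism near $[0,1]$. We thus obtain an extension of $\varphi$ from that side whose $\bar\partial$ derivative obeys a bound of the same kind.

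For a small fixed $c_0>0$ and a large integer $m$, replace the side by the arc
\[
\zeta(x)=\chi\big(x-i\min\{c_0x,\,c_0(1-x),\,1/m\}\big),\qquad0\le x\le1 .
\]
The exterior angles are positive, so the region between the two arcs lies in $G$, and $d(\zeta(x))$ is comparable to $\min\{x,1-x,1/m\}$. By Green's formula, the replacement changes $\int\varphi k\dd\zeta$ by $\mathcal O(e^{-b_1m})$ for every test function $k$, with some $b_1>0$.

The parts of the new arcs with $2^{-m}\le x\le1-2^{-m}$ are covered by $\mathcal O(m)$ disks $D(p,d(p)/2)$ with $p\in G$. Let $Q$ contain each center $m$ times. By the Schwarz lemma, every test function for $Q$ is at most $2^{-m}$ on these disks. The remaining parts have length $\mathcal O(2^{-m})$. Hence
\[
|Q|=\mathcal O(m^2),\qquad[\varphi]_Q=\mathcal O(e^{-b_1m}+2^{-m}).
\]
Now \eqref{eq:dual} gives a root-exponential rate for $P\varphi$. Moving the sides into $\Omega$ gives the same rate for $\varphi-P\varphi$.
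\end{proof}

Compared with \cite[Theorem 5.1]{XXYZ}, this needs neither generalized convexity nor a prescribed form of the singularities, and it covers Stokes flow and elasticity. It does not give their explicit constant, and its poles are those of Section \ref{sec:3} rather than tapered poles on the bisectors.

\section{Conclusions}\label{sec:6}

On a chord-arc domain, approximating the solution of a Laplace, Stokes or elasticity problem by rational functions is no harder than approximating the data and $\bar z$ on the boundary. The comparison loses a fixed factor in the degree, a fixed power of the error, and a factor $n$. The multiplier and the power do not depend on the domain. In the same sense, rational functions with preassigned poles resolve the double layer operator as well as any linear space does. The poles used by AAALS are sufficient on every such domain once their multiplicity is allowed to grow logarithmically.

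Two questions remain open. The first is the best relation between the multiplier and the exponent in \eqref{eq:main}; the exponent proved here is far below what computations suggest. The second is whether the selected poles $Q^*$ can be replaced by an explicit list, for instance the exterior poles of $s$ together with suitable mirror images of its interior poles. Our results take the approximant $s$ as given and do not address sampling or rounding errors.

\end{document}
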